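\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\U}{\mathbf U}
\newcommand{\sW}{\mathscr W}
\newcommand{\sL}{\mathscr L}
\newcommand{\sR}{\mathscr R}
\newcommand{\sT}{\mathscr T}
\newcommand{\ca}{\mathord{\cap}}
\newcommand{\cu}{\mathord{\cup}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Quantized Weyl superalgebras for orthosymplectic pairs]
{Quantized Weyl Superalgebras for Orthosymplectic Dual Pairs
and Their Double Centralizer Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

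\begin{document}

\begin{abstract}
We construct a quantized Weyl superalgebra for every orthosymplectic dual
pair, with Drinfeld--Jimbo quantum supergroups on both sides. It has a single
explicit $R$-matrix relation, in which the usual constant term is replaced by
the sum of two inverse quantum moment maps. We prove a PBW theorem and show
that the polarization operators of either side generate the invariants of the
other. This gives an operator first fundamental theorem and a double
centralizer theorem over $\C[[h]]$ for all orthosymplectic supergroups. For the
invariants of orthogonal and symplectic groups we obtain both over
$\C(q^{1/2})$. Finally, the actions of $\U_q(\mathfrak{so}_m)$ and
$\U_q(\mathfrak{sp}_{2n})$, $m\ge3$, combine to an action of the twisted quantum
affine algebra of type $A^{(2)}_{m+2n-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Howe \cite{Ho89} recast the first fundamental theorem (FFT) of invariant theory
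as a statement about operators. When a classical group acts on a Weyl--Clifford
algebra through copies of its natural module and its dual, the invariants are
generated by quadratic polarization operators. These operators form the other
member of a dual pair. There are two families of such pairs, the general linear
and the orthosymplectic. The basic example in the second family is
$(O_m,Sp_{2n})$.

For the general linear family this theorem was quantized by Letzter, Sahi and
Salmasian \cite{LSS24}, and Wang \cite{Wa26} extended their result to
supergroups. Both papers build a quantized Weyl algebra from two algebras of
quantum matrices, and find the two quantum groups inside it as mutual
centralizers. A related algebra, with its quantum moment map, occurs in
Jordan's work on quiver varieties \cite{Jo14}.

For the orthosymplectic family, the tensor form of the FFT is studied in
\cite{LZZ20}. However, the construction just described fails at its first step,
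because braided symmetric and exterior algebras are rarely flat outside type $A$
(see \cite{BZ08} and the introduction of \cite{ST19}). The quantum Howe dualities
of \cite{NUW96,ST19,BK25} therefore replace one member of the pair by a coideal
subalgebra. Those of \cite{IK03,BT25} keep two Drinfeld--Jimbo algebras, one of
which is quantum $\mathfrak{sl}_2$. A Drinfeld twist does give a covariant formal
deformation of the Weyl algebra \cite{Fi97}, but it supplies neither closed
relations nor a form over the rational functions in $q$.

In this paper we construct the quantized Weyl superalgebra of the
orthosymplectic family in all ranks, and prove Howe's theorem for it.

Put $q=e^h$ and $z=q-q^{-1}$. Let $V$ and $W$ be the natural modules of
$\U=\U_h(\mathfrak{osp}(V))$ and $\U'=\U_h(\mathfrak{spo}(W))$ over $\C[[h]]$.
Both are assumed nonzero. At $h=0$ the form on $V$ is supersymmetric and the
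form on $W$ is super skew-symmetric. Set
\[
t=\operatorname{sdim}V,\qquad s=\operatorname{sdim}W .
\]
Write $T,\ca,\cu$ for the braiding, the invariant form and its inverse on $V$,
and $S,\ca',\cu'$ for those on $W$. Take generators $x(v,w)$, bilinear in
$v\in V$ and $w\in W$, of parity $[v]+[w]$. If $\cu=\sum_a v^a\ot v_a$ and
$\cu'=\sum_iw^i\ot w_i$, the \emph{polarization operators} are
\[
L(v,v')=\sum_i(-1)^{[v'][w^i]}x(v,w^i)x(v',w_i),\qquad
R(w,w')=\sum_a(-1)^{[v_a][w]}x(v^a,w)x(v_a,w').
\]
Using the forms, we regard them as square matrices $L$ and $R$. There are unique
matrices $M,N\equiv1\pmod h$ with
\begin{equation}\label{eq:MN}
zL=(1-q^sM)(q^t+M^{-1}),\qquad zR=(q^tN-1)(q^s+N^{-1}).
\end{equation}
The \emph{quantized Weyl superalgebra} $\sW$ is the $h$-adically complete
superalgebra generated by the $x(v,w)$ with the one matrix relation
\begin{equation}\label{eq:main}
\xi_2\,(T-S)=\ca\,\ca'\,(M_1^{-1}+N_1^{-1})
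\qquad\text{on }V^{\ot2}\ot W^{\ot2}.
\end{equation}
Here $\xi_2(v\ot v'\ot w\ot w')=(-1)^{[v'][w]}x(v,w)x(v',w')$, and the index $1$
refers to the right tensor factor. At $h=0$, \eqref{eq:main} is the canonical
commutation relation.

Equations \eqref{eq:MN} and \eqref{eq:main} have coefficients in
$\K=\C(q^{1/2})$. Let $\sL_q$ and $\sR_q$ be the $\K$-subalgebras of
$\sW[h^{-1}]$ generated by the entries of $M$ and of $N$, respectively. Let
$\sW_q$ be generated by these and the $x(v,w)$. If $st(s+t)\ne0$, then
$\sL_q,\sR_q$ are generated by the polarization operators and $\sW_q$ by the
$x(v,w)$ alone (Lemma \ref{lem:linear}).

\medskip\noindent\textbf{Main Theorem 1.}
\begin{enumerate}
\item $\sW$ is a $\U\ot\U'$-module superalgebra and a flat deformation of the
Weyl--Clifford superalgebra. The usual ordered monomials form a topological
basis.
\item There are homomorphisms $\phi:\U\to\sW$ and $\phi':\U'\to\sW$ which
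implement the two actions. Their images $\sL$ and $\sR$ supercommute, and are
topologically generated by the $L(v,v')$ and the $R(w,w')$, respectively.
\item If $\dim W_{\bar1}$ is even, then $\sW_q$ acts faithfully on a graded
$\K$-space with the graded dimension of the Fock space
$\operatorname{Sym}(V\ot W_-)$, where $W_-\subset W$ is Lagrangian.
\end{enumerate}

\medskip
As in the classical theory, one must allow for the second component of an
orthogonal group. It is represented by involutions $\sigma$ of $V$ and $\sigma'$
of $W$, which are trivial for symplectic groups. Let $\sW^G$ be the subalgebra
of elements invariant under $\U$ and $\sigma$, and define $\sW^{G'}$ by $\U'$ and
$\sigma'$. We write $A^B$ for the supercentralizer of $B$ in $A$.

\medskip\noindent\textbf{Main Theorem 2.}
For all $V$ and $W$,
\[
(\sW^{\sL})^{\sigma}=\sW^{G}=\sR,\qquad
(\sW^{\sR})^{\sigma'}=\sW^{G'}=\sL .
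\]
If $V$ is purely even or purely odd, then also
$(\sW_q^{\sL_q})^\sigma=\sW_q^G=\sR_q$. If $W$ is purely even or purely odd,
then also $(\sW_q^{\sR_q})^{\sigma'}=\sW_q^{G'}=\sL_q$.

\medskip
The assertion over $\K$ has the generality of \cite{Ho89}: an orthogonal or
symplectic group is paired with an arbitrary orthosymplectic superalgebra. For
the invariants of a genuine supergroup we prove only the $h$-adic assertion.
Likewise, \eqref{eq:main} is a presentation of $\sW$, and we do not claim a
presentation of $\sW_q$.

The last result shows that the two members of the pair $(O_m,Sp_{2n})$ are the
two ends of one affine Dynkin diagram.

\medskip\noindent\textbf{Main Theorem 3.}
Let $V$ and $W$ be purely even, of ranks $m\geq3$ and $2n$. Then $\phi$, $\phi'$
and two of the generators $x(v,w)$ define a homomorphism
\[
\U'_q(A^{(2)}_{m+2n-1})\longrightarrow\sW[h^{-1}]
\]
from the quantum affine algebra without derivation. Deleting the node which
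corresponds to these two generators leaves the diagrams of $\mathfrak{so}_m$ and
$\mathfrak{sp}_{2n}$.

\medskip
In particular, this affine algebra acts on polynomials in $mn$ variables. The
analogous action for $m=1$ is the $q$-oscillator representation of Kuniba and
Okado \cite{KO15}.

Our proof of flatness avoids the resolution of overlap ambiguities. We solve
\eqref{eq:main} on the spin modules of the pairs $(Sp_{2m},Sp_{2n})$, using
seminormal forms in the manner of Leduc and Ram \cite{LR97}. Interpolation in $t$
and $s$, an idea of Deligne \cite{De07}, then carries flatness and all further
identities to arbitrary $V$ and $W$. The $h$-adic FFT follows by specialization
at $q=1$, as in \cite{Wa26}. The FFT over $\K$ needs a separate argument with
tangles in a solid torus.

\section{Preliminaries}

\subsection{The superalgebras $\U$ and $\U'$}\label{sec:U}

We use the standard theory of \cite{CP94,Ya94,LZZ20}. Explicit matrices for all
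choices of simple roots are given in \cite{HT24}. We describe the conventions
for $\U$; those for $\U'$ are the same.

Order the nonzero weights of $V$ as
$\epsilon_1>\dots>\epsilon_\ell>-\epsilon_\ell>\dots>-\epsilon_1$. Normalize
$(\epsilon_i,\epsilon_j)=\pm\delta_{ij}$, with sign $+$ for the weights of even
vectors. Let $K_\mu$ act on weight $\lambda$ by $q^{(\mu,\lambda)}$, and put
$K_i=K_{\alpha_i}$. The coproduct sends
\[
E_i\mapsto E_i\ot K_i+1\ot E_i,\qquad F_i\mapsto F_i\ot1+K_i^{-1}\ot F_i .
\]
The algebra $\U$ is a topologically free deformation of
$U(\mathfrak{osp}(V))$. Its universal $R$-matrix $\mathcal R$ is the Cartan
factor $q^{(\mathrm{wt},\mathrm{wt})}$ plus terms which raise the weight of the
first factor and lower that of the second. Modulo $h$, the element
$(\mathcal R_{21}\mathcal R-1)/2h$ is the Casimir tensor. We fix weight bases of
$V$ and $W$ in which all structure maps have entries in $\K$.

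If the orthogonal part of $V$ is zero, put $\sigma=1$. If it has odd dimension,
put $\sigma=-1$. Otherwise we take $\epsilon_\ell$ to be one of its weights, and
let $\sigma$ exchange the basis vectors of weights $\pm\epsilon_\ell$; this
implements the diagram automorphism. In every case $\sigma$ preserves
$T,\ca,\cu$.

\subsection{Tangles and double braidings}

The maps $T,\ca,\cu$ satisfy the isotopy relations of framed tangles, together
with
\begin{equation}\label{eq:K}
T-T^{-1}=z(1-\cu\ca),\quad \ca T=\rho^{-1}\ca,\quad T\cu=\rho^{-1}\cu,\quad
\ca\cu=1+\frac{\rho-\rho^{-1}}z,
\end{equation}
where $\rho=q^{t-1}$. The maps $S,\ca',\cu'$ satisfy the same relations with
$\rho'=-q^{s+1}$. (The second case follows from the first by reversing parity
and replacing $h$ by $-h$.) These relations define the \emph{Kauffman category}.
Its morphism spaces are free, with bases lifting the Brauer diagrams
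\cite{Tu89}. Note that $(T-q)(T+q^{-1})(T-\rho^{-1})=0$.

In $V^{\ot a}\ot W^{\ot b}\ot F$ we number the factors $V$ from right to left,
and likewise the factors $W$. A factor $V$ is moved past a factor $W$ by the
super flip, without comment.

Let $F$ be a $\U$-module, and let $M=\mathcal R_{21}\mathcal R$ be the
\emph{double braiding} on $V\ot F$. The double braiding of $V$ with $V\ot F$ is
$M_2=TM_1T$, and
\begin{equation}\label{eq:RE}
M_1M_2=M_2M_1,\qquad \ca M_1T=\rho^{-1}\ca M_1^{-1}.
\end{equation}
An \emph{affine tangle} is a composite of crossings, cups, caps and
$M_1^{\pm1}$. It is an \emph{affine braid} if it has no cups or caps. We need the
following consequence of the basis theorem for the affine Kauffman category
\cite{GRS20}.

\begin{lemma}\label{lem:span}
Every affine tangle $F\to V^{\ot d}\ot F$ is a $\K$-linear combination of maps
$\beta\circ\cu^{\ot d/2}\circ b$, where $\beta$ is an affine braid and $b$ is a
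product of bubbles $\operatorname{tr}M^k:=\ca M_1^k\cu$, $k\in\mathbb Z$.
\end{lemma}

\subsection{Modules for $\U_h(\mathfrak{sp}_{2n})$}\label{sec:sp}

Put $[k]=(q^k-q^{-k})/z$ for an integer $k$. For a set $I$ of $n$ positive
integers, let $P_I$ be the deformation of the simple module whose highest weight,
shifted by $(n,\dots,1)$, has set of coordinates $I$. Let $P$ be the natural
module. The following facts are standard; see \cite{CP94,LR97}.

First, $P\ot P_I=\bigoplus_JP_J$, where $J$ runs over the sets of $n$ positive
integers obtained by moving one element of $I$ by $\pm1$. On $P_J$, the double
braiding multiplied by $q^{2n+1}$ acts by
\begin{equation}\label{eq:eig}
q^{2l+1}\ \text{ for the move }l\to l+1,\qquad
q^{-2l-1}\ \text{ for the move }l+1\to l .
\end{equation}
Second, up to a factor independent of $I$, the quantum dimension of $P_I$ is
\begin{equation}\label{eq:dim}
d_I=\prod_{l\in I}[2l]\prod_{k<l\text{ in }I}[l-k][l+k].
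\end{equation}

Third, the anti-involution $E_i\mapsto K_iF_i$, $F_i\mapsto E_iK_i^{-1}$ preserves
the coproduct. Each $P_I$ has a nondegenerate symmetric contravariant form for
it. The adjoint $p^\dagger$ of an intertwiner $p$ is therefore an intertwiner,
and adjoints commute with tensor products. The braiding of $P\ot P$ is
self-adjoint, because this module is multiplicity-free. Units of $\C[[h]]$ have
square roots, so we may arrange that $\ca^\dagger=\cu$, and choose projections
$p_{IJ}:P\ot P_I\to P_J$ with $p_{IJ}p_{IJ}^\dagger=1$. Write
\begin{equation}\label{eq:gamma}
\ca\ot1_{P_I}=\sum_J\gamma_{IJ}\;p_{JI}(1\ot p_{IJ}).
\qquad\text{Then}\qquad \gamma_{IJ}^2=-d_J/d_I .
\end{equation}
Indeed, $\gamma_{IJ}^2=\ca(1\ot p_{IJ}^\dagger p_{IJ})\cu$. This is minus the
partial quantum trace of the projection onto $P_J$, since $\ca\cu$ is minus the
quantum dimension of $P$.

\section{The $q$-Weyl superalgebra $\sW$}

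\subsection{The definition of $\sW$}

Let $\sT$ be the $h$-adically completed tensor algebra of $V\ot W$. For a
$\sT$-module $F$, let $\xi:V\ot W\ot F\to F$ be the action, and let
$\xi_d:V^{\ot d}\ot W^{\ot d}\ot F\to F$ be its $d$-fold iterate. Matrices over
$\sT$ are viewed as operators on $V\ot F$ or $W\ot F$. The matrices $L$ and $R$
are defined by
\[
\xi_2\cu'=\ca L_1,\qquad \xi_2\cu=\ca'R_1 .
\]

Substituting $M=1+2hC$ and $N=1+2hC'$ turns \eqref{eq:MN} into
\begin{equation}\label{eq:first}
L=-s-2C+O(h),\qquad R=t+2C'+O(h).
\end{equation}
The coefficient of each power of $h$ is a polynomial in $t,s$ and $C$,
respectively $C'$. These substitutions are invertible. Hence $M$ and $N$ exist,
are unique, and are given by universal series in $\C[t,s,L][[h]]$ and
$\C[t,s,R][[h]]$. Put
\[
\Theta=\xi_2(T-S)-\ca\ca'(M_1^{-1}+N_1^{-1}),
\]
and let $\sW$ be the quotient of $\sT$ by the closed ideal generated by the
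entries of $\Theta$. All these maps are equivariant. Thus $\sW$ is a
$\U\ot\U'$-module superalgebra, on which $\sigma$ and $\sigma'$ act.

It is convenient to put $X=q^{t-1}M$, $Y=q^{s+1}N$ and
\begin{equation}\label{eq:f}
zf(u)=q^{t-1}u^{-1}+q^t-q^s-q^{s+1}u
=-q^{s+1}(u-q^{t-s-1})(1+q^{-1}u^{-1}).
\end{equation}
Then \eqref{eq:MN} says that $L=f(X)$ and $R=f(Y^{-1})$.

\subsection{A family of $\sW$-modules}

In this subsection $V$ is purely odd of rank $2m$ and $W$ is purely even of rank
$2n$. Thus $t=-2m$, $s=2n$, $\U=\U_{-h}(\mathfrak{sp}_{2m})$ and
$\U'=\U_h(\mathfrak{sp}_{2n})$. The map $T$ is minus the ordinary braiding of $V$.
No other signs arise, so we forget the parity. Modulo $h$, both forms are
symplectic and \eqref{eq:main} is the Clifford relation
\begin{equation}\label{eq:cl}
x(v,w)x(v',w')+x(v',w')x(v,w)=2\langle v,v'\rangle\langle w,w'\rangle .
\end{equation}

Put $r=m+n$. For an $m$-element subset $I\subset\{1,\dots,r\}$, let $V_I$ be the
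$\U$-module attached to $I$ in \S\ref{sec:sp}. Let $W_I$ be the $\U'$-module
attached to the complement of $I$. Set
\[
F_{m,n}=\bigoplus_IV_I\ot W_I .
\]
By skew Howe duality \cite[\S3.8]{Ho95}, $F_{m,n}/hF_{m,n}$ is the spin module of
\eqref{eq:cl}.

\begin{proposition}\label{prop:model}
The Clifford action deforms to a $\sW$-module structure on $F=F_{m,n}$ with the
following properties: $\xi$ is $\U\ot\U'$-linear, the matrices $M$ and $N$ are the
double braidings, and $\xi X=\xi Y$.
\end{proposition}

\begin{proof}
In this proof $M$ and $N$ denote the double braidings. We must find $\xi$
satisfying \eqref{eq:MN} and \eqref{eq:main}. Data for $W$ carry a prime.

\emph{Step 1: the equations hold modulo $h$.}
Let $\xi$ be the Clifford action. We have to check \eqref{eq:first}. By
\eqref{eq:K}, the Casimir operator $(T^2-1)/2h$ on $V\ot V$ reduces to
$-\mathrm{flip}-\cu\ca$. Hence the entry $C(v_2,v_1)$ of $\ca C_1$ reduces to the
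element of $\mathfrak{sp}_{2m}$ given by
$v\mapsto-\langle v_2,v\rangle v_1-\langle v_1,v\rangle v_2$. On the other hand,
\eqref{eq:cl} gives
\[
[L(v_2,v_1),x(v,w)]=2\langle v_2,v\rangle x(v_1,w)+2\langle v_1,v\rangle x(v_2,w).
\]
So $L(v_2,v_1)+2C(v_2,v_1)$ is central in the Clifford algebra, and is a scalar.
Taking the trace on the spin module shows that it equals
$-s\langle v_2,v_1\rangle$. The Casimir operator on $W\ot W$ reduces to
$\mathrm{flip}+\cu'\ca'$, and the same computation gives $R=t+2C'$.

\emph{Step 2: eigenvalues.}
Write $I\to J$ if $I,J\subset\{1,\dots,r\}$ differ by one move. Their complements
then differ by the opposite move. Since $\U$ has parameter $q^{-1}$,
\eqref{eq:eig} shows that $X$ on $V_J\subset V\ot V_I$ and $Y$ on
$W_J\subset W\ot W_I$ have the same eigenvalue $a_{IJ}$. It is $q^{-2l-1}$ if
$I\to J$ is the move $l\to l+1$, and $a_{JI}=a_{IJ}^{-1}$.

For each $I$ there is one further summand, which we call \emph{exceptional}. If
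$r\in I$, it lies in $V\ot V_I$ and has $X=q^{-2r-1}$. If $r\notin I$, it lies in
$W\ot W_I$ and has $Y=q^{2r+1}$. Including these summands, we have:
\begin{equation}\label{eq:sep}
\begin{gathered}
\text{an eigenvalue of $X$ on $V\ot V_I$ or of $Y$ on $W\ot W_I$ is either}\\
\text{$q^{-2l-1}$ with $l\in I$, or $q^{2l+1}$ with $l\notin I$, where $1\le l\le r$.}
\end{gathered}
\end{equation}
By \eqref{eq:f},
\[
f(q^{-2l-1})=-q^{s-r}[r-l](q^l+q^{-l}),\qquad
f(q^{2l+1})=-q^{s-r}[r+l+1](q^{l+1}+q^{-l-1}).
\]
Thus $f(X)$ and $f(Y^{-1})$ vanish on the exceptional summands, and every
$f(a_{IJ})$ is a unit.

By \eqref{eq:dim}, up to factors independent of $I$,
\[
\frac{d_I}{d'_I}=\prod_{l\in I}\Big([2l]^2\prod_{k\le r,\ k\ne l}[\,|l-k|\,][l+k]\Big)
=\prod_{l\in I}(q^l+q^{-l})\,[r-l]!\,[r+l]!\,.
\]
Together with \eqref{eq:gamma}, this gives
\begin{equation}\label{eq:ratio}
(\gamma_{IJ}/\gamma'_{IJ})^2=f(a_{IJ}^{-1})/f(a_{IJ}).
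\end{equation}

\emph{Step 3: the definition of $\xi$, and \eqref{eq:MN}.}
The Clifford action is the reduction of
$\sum_{I\to J}c^0_{IJ}\,p_{IJ}\ot p'_{IJ}$ for some $c^0_{IJ}\in\C$. For a unit
$u\in\C[[h]]$ put $u^\flat=u/u(0)$. Roots exist and are unique in the group
$1+h\C[[h]]$. Define
\[
\xi=\sum_{I\to J}c_{IJ}\,p_{IJ}\ot p'_{IJ},\qquad
c_{IJ}=c_{IJ}^0\,\big(f(a_{IJ})^\flat f(a_{IJ}^{-1})^\flat\big)^{1/4}.
\]
This map is an intertwiner, and $\xi X=\xi Y$.

By \eqref{eq:gamma} and the vanishing on exceptional summands, the identities
$\xi_2\cu'=\ca f(X_1)$ and $\xi_2\cu=\ca'f(Y_1^{-1})$ are equivalent to
\[
c_{IJ}c_{JI}\gamma'_{IJ}=\gamma_{IJ}f(a_{IJ}),\qquad
c_{IJ}c_{JI}\gamma_{IJ}=\gamma'_{IJ}f(a_{IJ}^{-1}).
\]
The right sides are units. Both equations hold modulo $h$ by Step 1, and they
hold after applying $\flat$ by \eqref{eq:ratio}. So they hold exactly, which
proves \eqref{eq:MN}.

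\emph{Step 4: $\Theta(X_1-Y_2)=0$.}
Naturality of the double braiding gives $\xi_2X_i=\xi_2Y_i$ for $i=1,2$. From
$X_2=TX_1T$, $Y_2=SY_1S$ and \eqref{eq:K} we get
\[
TX_1=X_2T+zX_2(\cu\ca-1),\qquad Y_1S=SY_2+z(\cu'\ca'-1)Y_2 .
\]
Operators for $V$ commute with operators for $W$. Therefore
\[
\xi_2T(X_1-Y_2)=z\xi_2(\cu\ca-1)Y_2,\qquad
\xi_2S(X_1-Y_2)=z\xi_2(\cu'\ca'-1)Y_2 .
\]
By \eqref{eq:RE} we have $\ca'Y_2=\ca'Y_1^{-1}$. Subtracting, and using Step 3 and
\eqref{eq:f}, we obtain
\begin{align*}
\xi_2(T-S)(X_1-Y_2)&=z\,\ca\ca'\big(f(Y_1^{-1})-f(X_1)\big)Y_1^{-1}\\
&=\ca\ca'\,(q^{t-1}X_1^{-1}+q^{s+1}Y_1^{-1})(X_1-Y_1^{-1})\\
&=\ca\ca'\,(M_1^{-1}+N_1^{-1})(X_1-Y_2).
\end{align*}

\emph{Step 5: $\Theta=0$.}
Fix $m$-element subsets $I,K\subset\{1,\dots,r\}$. Put
$\alpha_J=p_{JK}(1\ot p_{IJ})$ and $\beta_J=p'_{JK}(1\ot p'_{IJ})$, where the
middle summand is allowed to be exceptional. The intertwiner $\Theta$ is
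determined by the scalars
$\theta=\Theta(\alpha_J^\dagger\ot\beta_{J'}^\dagger)$. By Step 4, $\theta=0$ unless
the eigenvalue of $X_1$ on the first path equals that of $Y_2$ on the second.
Assume that these eigenvalues are equal.

If $K=I$, then an eigenvalue of $X$ on $V\ot V_I$ is inverse to one of $Y$ on
$W\ot W_I$. This contradicts \eqref{eq:sep}. Hence $K\ne I$. A path through an
exceptional summand can only return to $I$, so neither $J$ nor $J'$ is
exceptional. The moves $I\to J$ and $J'\to K$ have the same eigenvalue $a$, and so
they coincide. It follows that $J\to K$ and $I\to J'$ also coincide; call their
eigenvalue $b$. A move cannot be made twice in succession, so $J\ne J'$ and
$a\ne b$. There is no third path from $I$ to $K$.

The maps $\cu\ca$ and $\cu'\ca'$ vanish on these paths. Put
$T_{J'J}=\alpha_{J'}T\alpha_J^\dagger$ and $S_{JJ'}=\beta_JS\beta_{J'}^\dagger$. Then
\[
\theta=c_{IJ'}c_{J'K}\,T_{J'J}-c_{IJ}c_{JK}\,S_{JJ'} .
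\]
The $2\times2$ matrix of $T$ on the two paths is symmetric. It satisfies
$T^2=1+zT$ and $TX_1=X_2T-zX_2$. Hence $T_{JJ}=zb/(b-a)$ and
\[
T_{J'J}^2=1+zT_{JJ}-T_{JJ}^2=1-\frac{z^2ab}{(a-b)^2}=1-\frac1{[k]^2},
\qquad\text{where }a/b=q^{2k}.
\]
The same formula holds for $S_{JJ'}^2$. So $S_{JJ'}=\pm T_{J'J}$, and this element
is either zero or a unit. Moreover $(c_{IJ'}c_{J'K})^\flat=(c_{IJ}c_{JK})^\flat$ by
the definition of $\xi$. Thus $\theta$ is a complex multiple of a unit. It
vanishes modulo $h$ by \eqref{eq:cl}, and so it is zero.
\end{proof}

\subsection{The PBW basis of $\sW$}

We now treat $t$ and $s$ as indeterminates. Let $\mathcal K$ be the tensor product
of the two Kauffman categories over $\C[t,s][[h]]$ with parameters $\rho$ and
$\rho'$. Denote its generating objects by $V$ and $W$, and put $E=V\ot W$. For an
object $Z$, let $\mathsf T(Z)$ be the $h$-adic completion of
$\bigoplus_d\Hom_{\mathcal K}(Z,E^{\ot d})$. We call its elements
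\emph{expressions}.

For each actual pair $(V,W)$, an expression evaluates to a linear map $Z\to\sT$.
Any map built from $\xi$, tangles, $M^{\pm1}$ and $N^{\pm1}$ comes from one
expression, independent of the pair, once its outgoing strands are turned into
incoming ones by caps. In particular, $\Theta\in\mathsf T(E^{\ot2})$.

\begin{theorem}\label{thm:pbw}
For every pair $(V,W)$, the algebra $\sW$ is topologically free, and $\sW/h\sW$ is
the Weyl--Clifford superalgebra. An expression which acts as zero on every
$F_{m,n}$ evaluates to zero in $\sW$.
\end{theorem}

\begin{proof}
Let $\mathsf J(Z)\subset\mathsf T(Z)$ be the closed span of the expressions
$(1\ot\Theta\ot1)\circ g$, with $g$ a morphism of $\mathcal K$. Modulo $h$, the
products $T_iS_i$ of the $i$th crossings define an action of the symmetric group
on $E^{\ot d}$. Lift its symmetrizer to an idempotent $e_d$ in the complete algebra
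$\End_{\mathcal K}(E^{\ot d})$. Let $\mathsf S(Z)$ be the completion of
$\bigoplus_de_d\Hom_{\mathcal K}(Z,E^{\ot d})$.

We have $\Theta T\equiv\xi_2(1-TS)-2\ca\ca'\pmod h$. Also $1-e_d$ lies, modulo $h$,
in the right ideal generated by the $1-T_iS_i$. Induction on $d$ gives
$\mathsf T=\mathsf S+\mathsf J+h\mathsf T$. By completeness,
$\mathsf T=\mathsf S+\mathsf J$.

We claim that no nonzero $\psi\in\mathsf S(Z)$ acts as zero on all $F_{m,n}$.
Dividing by a power of $h$, we may assume that $\psi\not\equiv0\pmod h$. Its
reduction is a finite combination of pairs of Brauer diagrams, with coefficients
in $\C[t,s]$. Choose large $m,n$ such that these coefficients do not all vanish at
$(-2m,2n)$. Brauer diagrams are linearly independent in large rank. So $\psi$
evaluates, modulo $h$, to a nonzero map into the antisymmetric tensors on
$\C^{2m}\ot\C^{2n}$. These tensors map bijectively to the Clifford algebra, which
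acts faithfully on the spin module. This proves the claim.

By Proposition \ref{prop:model}, $\mathsf J$ acts as zero on all $F_{m,n}$. Hence
$\mathsf T=\mathsf S\oplus\mathsf J$, and $\mathsf J$ consists of exactly the
expressions which act as zero on all $F_{m,n}$. The last assertion of the theorem
follows.

The projection $\pi:\mathsf T\to\mathsf S$ is continuous and commutes with
precomposition. It is therefore given by composition with the expressions
$\pi(1_{E^{\ot d}})$. For an actual pair, these evaluate to a continuous linear map
$\bar\pi:\sT\to\sT$. Since $\pi(1\ot\Theta\ot1)=0$, the map $\bar\pi$ kills the
defining ideal of $\sW$. Since $1-\pi$ has image in $\mathsf J$, the map
$1-\bar\pi$ has image in that ideal. So the ideal is a direct summand of $\sT$ as a
$\C[[h]]$-module, and $\sW$ is topologically free. Its reduction is the
Weyl--Clifford superalgebra by the formula for $\Theta T$.
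\end{proof}

Every lift of a basis of $\sW/h\sW$ is then a topological basis of $\sW$. This
proves Main Theorem 1(1).

\begin{corollary}\label{cor:id}
For every pair $(V,W)$, the matrices $M$ and $N$ over $\sW$ commute on
$V\ot W\ot\sW$. They satisfy \eqref{eq:RE} and its analogue for $W$, and
\begin{equation}\label{eq:slide}
\xi X=\xi Y,\qquad M(1\ot\xi)=(1\ot\xi)TM_1T,\qquad N(1\ot\xi)=(1\ot\xi)SN_1S .
\end{equation}
\end{corollary}

\begin{proof}
These identities hold on each $F_{m,n}$ by Proposition \ref{prop:model}. Apply
Theorem \ref{thm:pbw}.
\end{proof}

\section{The subsuperalgebras $\sL,\sR$ and the Fock space}

\subsection{The homomorphisms $\phi$ and $\phi'$}

The next proposition is Main Theorem 1(2).

\begin{proposition}\label{prop:moment}
There is a continuous homomorphism $\phi:\U\to\sW$ for which $M$ is the double
braiding on $V\ot\sW$. It satisfies
\begin{equation}\label{eq:inner}
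\phi(y)\,a=\sum(-1)^{[y_2][a]}(y_1\cdot a)\,\phi(y_2)\qquad(y\in\U,\ a\in\sW).
\end{equation}
Its image $\sL$ consists of the series $\sum_kh^kP_k$, where each $P_k$ is a
polynomial in the $L(v,v')$. The corresponding statements hold for $\U'$, $N$ and
$R$. The two images supercommute.
\end{proposition}

\begin{proof}
For $M=1+2hC$, the relations \eqref{eq:RE}, divided by powers of $h$, read
\[
\Big[C_1,\;TC_1T+\frac z{2h}(T-\rho^{-1}\cu\ca)\Big]=0,\qquad
\ca C_1T+\rho^{-1}\ca C_1+2h\,\ca C_1TC_1=0 .
\]
Let $\mathscr E$ be the complete superalgebra generated by the entries of $C$ with
these relations. Both $\U$ and $\sW$ are torsion-free, so $\mathscr E$ maps to both.

Modulo $h$, the second relation makes $C$ skew-adjoint. The first expresses the
supercommutators of the entries of $C$ linearly in those entries. Hence
$\mathscr E/h\mathscr E$ is spanned by ordered monomials in
$\dim\mathfrak{osp}(V)$ generators, with odd generators occurring at most once.
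These monomials map to a PBW basis of $\U/h\U$. So $\mathscr E\to\U$ is bijective
modulo $h$. As $\mathscr E$ is complete and separated and $\U$ is topologically
free, it is bijective. This defines $\phi$, and \eqref{eq:first} gives the
description of its image.

Let $\U$ act on $\sW$ by left multiplication through $\phi$. The elements of $\U$
which commute with $\xi:V\ot W\ot\sW\to\sW$ form a closed subalgebra. By the middle
identity in \eqref{eq:slide}, it contains the entries of $C$. So it is all of $\U$.
This proves \eqref{eq:inner} for $a=x(v,w)$, and hence for all $a$.

The proof for $\U'$ is the same. The images supercommute because $M$ and $N$
commute.
\end{proof}

\subsection{The superalgebra $\sW_q$ and its Fock space}

By \eqref{eq:RE}, the entries of $M$ and of $M^{-1}$ have the same $\K$-span. The
same holds for $N$. So $\sL_q$ and $\sR_q$ contain the entries of the inverse
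matrices and the polarization operators.

\begin{lemma}\label{lem:linear}
If $s(s+t)\ne0$, then $\sL_q$ is generated by the $L(v,v')$. If $t(s+t)\ne0$, then
$\sR_q$ is generated by the $R(w,w')$.
\end{lemma}

\begin{proof}
By \eqref{eq:MN} and \eqref{eq:RE},
\begin{align*}
z\ca L_1&=q^{t-1}\ca M_1(T-q^{s+1})+(q^t-q^s)\ca,\\
z\ca'R_1&=q^{s+1}\ca'N_1(S+q^{t-1})+(q^t-q^s)\ca'.
\end{align*}
The eigenvalues of $T$ are among $q,-q^{-1},q^{1-t}$, and those of $S$ are among
$q,-q^{-1},-q^{-s-1}$. Under the respective hypotheses we can therefore solve
linearly for $M$ and for $N$.
\end{proof}

Suppose now that $\dim W_{\bar1}$ is even. Then $W=W_+\oplus W_-$, according to the
sign of the weights. Give $W_\pm$ degree $\mp1$, and write $x_\pm$ for any
generator $x(v,w)$ with $w\in W_\pm$. The maps $S,\ca',\cu'$ preserve the degree.
The triangular form of $\mathcal R$ gives
\begin{equation}\label{eq:tri}
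S(W_+\ot W_-)\subset W_-\ot W_+ .
\end{equation}
The next proposition is Main Theorem 1(3).

\begin{proposition}
The algebra $\sW$ acts faithfully on a graded flat deformation $F$ of
$\operatorname{Sym}(V\ot W_-)$. Let $F_q$ be the $\K$-span of the monomials in the
$x_-$ applied to the vacuum $1$. Then $F_q$ is a faithful $\sW_q$-module with the
same graded dimension.
\end{proposition}

\begin{proof}
The algebra $\sW/h\sW$ is a matrix algebra over a Weyl algebra. Its second
Hochschild cohomology therefore vanishes \cite{Sr61}. Choosing homogeneous
primitives at each order in $h$, we obtain an isomorphism
$\sW\cong(\sW/h\sW)[[h]]$ which preserves degree and parity. The classical Fock
representation now gives $F$.

We first compute the action on the vacuum. The $x_+$ kill $1$, so $R=0$ on
$W_+\ot1$. By \eqref{eq:MN}, $N=q^{-t}$ there. Let $N^+$ be the $(W_+,W_+)$ block of
$N$. On $V^{\ot2}\ot W_+\ot W_-$, the relations \eqref{eq:main} and \eqref{eq:RE}
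give
\begin{equation}\label{eq:order}
\xi_2T=\xi_2S+\ca\ca'(M_1^{-1}+\rho'N_1S).
\end{equation}
By \eqref{eq:tri}, this expresses each product $x_+x_-$ as a $\K$-linear combination
of products $x_-x_+$ and of entries of $M$ and $N^+$.

The matrix $M$ acts on $V\ot1$ by some $M_0\in\End(V)$. Let $\kappa\in\K$ be the
value of $\ca'$ on the component of $\cu'$ in $W_+\ot W_-$. Applying
\eqref{eq:order} to this component and using \eqref{eq:RE}, we find that
$L=\kappa q^{t-1}(M_0+q^{-t})$ on $V\ot1$. On the other hand, \eqref{eq:MN} says that
$zL=q^t(M_0^{-1}-q^s)(M_0+q^{-t})$ there. Hence $M_0^{-1}=q^s+q^{-1}z\kappa\in\K$.

By \eqref{eq:slide}, an entry of $M$ times $x_-$ is a $\K$-linear combination of
products of an $x_-$ with an entry of $M$, in that order. The same holds for $N^+$,
by \eqref{eq:slide}, \eqref{eq:tri} and conservation of degree. So the entries of $M$
and $N^+$ preserve $F_q$. By \eqref{eq:order} and induction on the degree, so do the
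$x_+$. Finally, \eqref{eq:main} expresses all entries of $N^{-1}$ through the $x(v,w)$
and $M^{-1}$. Thus $F_q$ is a $\sW_q$-module.

Let $F^{(d)}$ be the part of degree $d$. By Nakayama's lemma, $F_q^{(d)}$ spans
$F^{(d)}[h^{-1}]$ over $\C((h))$. Applying all monomials of degree $d$ in the $x_+$
gives a map from $F^{(d)}$ to a sum of copies of $\C[[h]]\cdot1$. This map is
injective, because it is so modulo $h$. It sends $F_q^{(d)}$ to vectors with
coordinates in $\K$. Hence $\K$-independent elements of $F_q^{(d)}$ remain independent
over $\C((h))$. The dimension statement and faithfulness follow.
\end{proof}

\section{The double centralizer property and a first fundamental theorem}

\subsection{Specialization}

We use the classical FFT for the orthosymplectic supergroup \cite{Se01,DLZ18}: over
$\C$, the elements of $\operatorname{Sym}(V\ot W)$ invariant under
$\mathfrak{osp}(V)$ and $\sigma$ are generated by the quadratic contractions. By
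induction on the degree filtration, the invariants in $\sW/h\sW$ are then generated
by the $R(w,w')$.

\begin{theorem}\label{thm:formal}
We have $(\sW^{\sL})^\sigma=\sW^G=\sR$ and $(\sW^{\sR})^{\sigma'}=\sW^{G'}=\sL$.
\end{theorem}

\begin{proof}
By \eqref{eq:inner}, a $\U$-invariant element supercommutes with $\sL$. Conversely,
\eqref{eq:inner} identifies the action of $\U$ with the adjoint action through
$\phi$. So an element which supercommutes with $\sL$ is $\U$-invariant. This gives
the first equality.

The $R(w,w')$ are invariant because $\cu$ is invariant. Hence $\sR\subset\sW^G$. Let
$a\in\sW^G$. By the classical FFT, $a=P_0+ha_1$, where $P_0$ is a polynomial in the
$R(w,w')$. Since $\sW$ is torsion-free, $a_1\in\sW^G$. Iterating, we get
$a=\sum_kh^kP_k$, which lies in $\sR$ by Proposition \ref{prop:moment}. The other
equalities are proved in the same way.
\end{proof}

\subsection{The invariants of $\sW_q$}

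The preceding proof yields infinite series. We now show that polynomials suffice
for the invariants of $\sW_q$.

\begin{theorem}\label{thm:rational}
If $V$ is purely even or purely odd, then $(\sW_q^{\sL_q})^\sigma=\sW_q^G=\sR_q$.
\end{theorem}

\begin{proof}
An element which supercommutes with the entries of $M$ supercommutes with all of
$\sL$. So Theorem \ref{thm:formal} gives the first equality and the inclusion
$\sR_q\subset\sW_q^G$. We prove the reverse inclusion in three steps.

\emph{Step 1: reduction to affine tangles.}
By Corollary \ref{cor:id}, $\sW_q$ is spanned by products of $d$ generators
$x(v,w)$, then $k$ entries of $M$, then an element of $\sR_q$. Fix the vectors $w$ and
the last factor. Such products then define a map $V^{\ot(d+2k)}\to\sW_q$ over $\K$,
equivariant for $\sigma$ and the $E_i,F_i,K_\mu$.

These tensor powers are completely reducible, by the hypothesis on $V$. Their
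invariants are spanned by tangles. Indeed, this holds at $q=1$, and passing to
generic $q$ can neither raise the dimension of the invariants nor lower the dimension
of the span of the tangles. Every invariant of $\sW_q$ lifts to an invariant in a
finite sum of such tensor powers. It is thus enough to prove the following statement.
\begin{itemize}
\item[$(*)_d$] Let $D$ be an affine $V$-tangle from $0$ to $d$ strands, and let $D'$ be
an affine $W$-tangle with $d$ outgoing strands. Then the entries of $\xi_dDD'$ lie in
$\sR_q$.
\end{itemize}

\emph{Step 2: bubbles.}
Since $\xi_2X_1^k\cu\cu'=\xi_2Y_1^k\cu\cu'$, we have
\begin{equation}\label{eq:bub}
\operatorname{tr}\big(f(X)X^k\big)=\operatorname{tr}\big(f(Y^{-1})Y^k\big)\in\sR_q
\qquad(k\in\mathbb Z).
\end{equation}
This is a three-term recursion for the $\operatorname{tr}M^k$ modulo $\sR_q$, with
nonzero outer coefficients. Now $\operatorname{tr}M^0$ is a scalar, and
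$\operatorname{tr}M=\operatorname{tr}M^{-1}$ by \eqref{eq:RE}. So it suffices to treat
$\operatorname{tr}M^{-1}$. Composing \eqref{eq:main} with $\cu\cu'$ gives
\[
(\rho^{-1}-\rho'^{-1})\operatorname{tr}R
=(1-[s+1])\operatorname{tr}M^{-1}+(1+[t-1])\operatorname{tr}N^{-1}.
\]
This settles the case $s\ne0$. If $s=0$, then \eqref{eq:bub} with $k=0$ gives
$(1-q^t)\operatorname{tr}M^{-1}\in\sR_q$, and $t\ne0$ by hypothesis. Thus all bubbles
lie in $\sR_q$. By Lemma \ref{lem:span}, this proves $(*)_0$.

\emph{Step 3: induction on $d$.}
Let $d\ge2$ be even. By Lemma \ref{lem:span} and Step 2, we may assume that
$D=\beta\,\cu^{\ot d/2}$ with $\beta$ an affine braid. Put
$M_{i+1}=T_iM_iT_i$ and $N_{i+1}=S_iN_iS_i$. By \eqref{eq:main} and \eqref{eq:slide},
\[
\xi_dX_1^{\pm1}=\xi_dY_1^{\pm1},\qquad
\xi_d(T_i-S_i)=\xi_{d-2}\,\ca_i\ca'_i\,(M_i^{-1}+N_i^{-1}),
\]
where the caps join strands $i$ and $i+1$. Also
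$T_i^{-1}-S_i^{-1}=-(T_i-S_i)T_i^{-1}S_i^{-1}$.

Affine $V$-tangles commute with affine $W$-tangles. So, modulo terms covered by
$(*)_{d-2}$, we can transfer the factors of $\beta$ to $D'$ one at a time. We may
therefore assume that $\beta=1$. In that case the cup on strands $1$ and $2$ turns
$\xi_d$ into $\xi_{d-2}\,\ca'_1f(Y_1^{-1})$, and $(*)_{d-2}$ applies.
\end{proof}

The same three steps apply with the roles of $V$ and $W$ exchanged. Together with
Theorem \ref{thm:formal}, this proves Main Theorem 2.

\subsection{The twisted quantum affine algebra}

Let $V$ and $W$ be purely even, of ranks $m\ge3$ and $2n$. We omit $\phi$ and $\phi'$
from the notation. Let $v_\pm$ be the highest and lowest weight vectors of $V$, of
weights $\pm\epsilon$. Let $w_\pm$ be those of $W$, of weights $\pm\eta$. Put
$\nu=\ca(v_+\ot v_-)\,\ca'(w_+\ot w_-)$.

In the orthogonal sum of the two weight lattices, consider the simple roots
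$\alpha_i$ of $\mathfrak{so}_m$, the negatives $-\alpha'_j$ of the simple roots of
$\mathfrak{sp}_{2n}$, and $\alpha_*=\eta-\epsilon$. The node $*$ joins the first nodes
of the two diagrams (both nodes of $\mathfrak{so}_4$ if $m=4$). The resulting diagram
has an end of type $C$ and an end of type $B$ or $D$. It is the diagram
$A^{(2)}_{m+2n-1}$. The precise form of Main Theorem 3 is as follows.

\begin{theorem}
The defining relations of $\U'_q(A^{(2)}_{m+2n-1})$ are satisfied by
\[
(e_i,f_i,k_i)=(E_i,F_i,K_i),\qquad (e_j,f_j,k_j)=(F'_j,E'_j,K_j'^{-1}),
\]
\[
e_*=x(v_-,w_+)K_\epsilon^{-1},\qquad
f_*=\frac{\sqrt{-1}}{\nu z}\,x(v_+,w_-)K_\eta'^{-1},\qquad
k_*=\sqrt{-1}\,K_\epsilon^{-1}K'_\eta .
\]
\end{theorem}

\begin{proof}
The conjugation relations for the $k$'s follow from the weights. By
\eqref{eq:inner}, for $v$ of weight $\mu$,
\begin{align*}
E_i\,x(v,w)&=x(E_iv,w)K_i+x(v,w)E_i,\\
F_i\,x(v,w)&=x(F_iv,w)+q^{-(\alpha_i,\mu)}x(v,w)F_i,
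\end{align*}
and similarly for $\U'$. Hence $e_*$ commutes with the $F_i$ and the $E'_j$, and
$f_*$ commutes with the $E_i$ and the $F'_j$.

Evaluate \eqref{eq:main} on $v_+\ot v_-\ot w_+\ot w_-$. By the triangular form of
$\mathcal R$, we have $T(v_+\ot v_-)=q^{-1}v_-\ot v_+$. For the same reason, the
$(v_-,v_-)$ entry of $M^{-1}=\mathcal R^{-1}\mathcal R_{21}^{-1}$ is $K_\epsilon^2$.
The corresponding facts hold for $W$. Thus
\[
q^{-1}\,[\,x(v_-,w_+),\,x(v_+,w_-)\,]=\nu\,(K_\epsilon^2+K_\eta'^2).
\]
Multiplying on the right by $K_\epsilon^{-1}K_\eta'^{-1}$, we obtain
$[e_*,f_*]=(k_*-k_*^{-1})/z$. All relations other than the Serre relations now hold.

Let $u\in\sW$ be a quantum Serre expression in two of the $e$'s. The relations already
proved imply that $u$ commutes with all the $f$'s \cite[1.4.3 and 3.1.6]{Lu93}.
Suppose that $u\ne0$, and let $\bar u\in\sW/h\sW$ be its leading coefficient in $h$.
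Then $\bar u$ commutes with the reductions of the $F_i$, the $E'_j$ and
$x(v_+,w_-)$. Iterated commutators of these elements give all $x(v,w)$, because $V$
and $W$ are simple modulo $h$. So $\bar u$ is central in the Weyl algebra, and is a
scalar. But $u$ has nonzero weight, since any two of the chosen simple roots are
linearly independent. This contradiction shows that $u=0$.

The Serre relations for the $f$'s follow in the same way, after multiplying $f_*$
by $z$.
\end{proof}

A factor $\sqrt{-1}$ of the same kind occurs in the highest weights which Mudrov
\cite{Mu13} uses to quantize conjugacy classes with non-Levi stabilizers.

\end{document}
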